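# Short proofs for the explosion time of a one-dimensional diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the three theorems of Karatzas and Ruf on the time to explosion, and of their characterization of its distribution as a minimal solution. Their extended Feller criterion is derived from one identity for $E_x\eta(S)$, with no existence theory for parabolic equations. Full support of the explosion time follows from a telescoping sum. The generalized Girsanov formula needs only ordinary uniqueness in law. The proofs do not use the original hypotheses of Hölder continuity and of integrability of $\sigma^{-4}$.

## 1. Results and previous work

Let $I=(\ell,r)$ with $-\infty\le \ell<r\le\infty$. Let $b:I\to\mathbb R$ and $\sigma:I\to\mathbb R\setminus\{0\}$ be Borel functions. Throughout, we assume that $\sigma^{-2}$ and $b/\sigma$ are locally integrable. Let $P_x$ be the law of the solution of
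$$
dX_t=\sigma(X_t)\,[\,dW_t+b(X_t)\,dt\,],\qquad X_0=x. \tag{1}
$$
The letter $J$ always denotes an open interval with compact closure in $I$, and $\tau_J$ is the exit time from $J$. The explosion time is $S=\lim_{J\uparrow I}\tau_J$. Put
$$
U(t,x)=P_x(S>t),\qquad Lu=\tfrac12\sigma^2u''+b\sigma u'.
$$
Fix $c\in I$. The scale function and Feller's test function are
$$
p(x)=\int_c^x\exp\Big(-2\int_c^y \frac b\sigma\Big)\,dy,\qquad
w(x)=\int_c^x\frac{p(x)-p(y)}{\sigma^2(y)\,p'(y)}\,dy .
$$
For a fixed $\lambda>0$ we consider the two problems
$$
Lu-\lambda u+1=0\quad\text{on } I, \tag{2}
$$
$$
\partial_tu=Lu\quad\text{on }(0,\infty)\times I,\qquad u(0,\cdot)=1. \tag{3}
$$
Solutions are classical: $C^2$ for (2), and $C([0,\infty)\times I)\cap C^{1,2}((0,\infty)\times I)$ for (3). Supersolutions have the same regularity. They satisfy $Lu-\lambda u+1\le0$ for (2), and $\partial_tu\ge Lu$, $u(0,\cdot)\ge1$ for (3).

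Finally, let $X^o$ solve $dX^o=\sigma(X^o)\,dW^o$, $X^o_0=x$, under a measure $P^o$, with explosion time $S^o$. Define
$$
Z_t=\exp\Big(\int_0^tb(X^o_s)\,dW^o_s-\frac12\int_0^tb^2(X^o_s)\,ds\Big)\quad (t<S^o),
\qquad Z_t=0\quad(t\ge S^o).
$$

The paper [KR] has three theorems, which are contained in Theorems A–C below. Its abstract also features the characterization in Theorem D. We prove all four. Numbering refers to the arXiv version of [KR].

**Theorem A** (generalized Girsanov formula; [KR, Theorem 3.2]). *Suppose $b/\sigma$ is locally square-integrable. Then $Z$ is a well-defined supermartingale. For every $T>0$ and every Borel set $\Delta$ of paths on $[0,T]$,*
$$
P_x(X\in\Delta,\ S>T)=E^o[Z_T;\ X^o\in\Delta,\ S^o>T].
$$
*In particular, $Z$ is a martingale if and only if $P_x(S=\infty)=1$.*

**Theorem B** (full support; cf. [KR, Theorem 4.8]). *We have $U>0$. If $P_x(S<\infty)>0$, then $U(\cdot,x)$ is strictly decreasing on $[0,\infty)$.*

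**Theorem C** (characterization of explosions; cf. [KR, Theorem 5.9]). *The following are equivalent.*

- (i) *$P_x(S=\infty)=1$ for one, equivalently every, $x\in I$.*
- (ii) *$w(\ell+)=w(r-)=\infty$.*

*If $b/\sigma$ is locally square-integrable, they are equivalent to:*

- (iii) *$Z$ is a martingale.*

*If $b$ and $\sigma$ are continuous, they are also equivalent to each of:*

- (iv) *$1/\lambda$ is the smallest nonnegative solution of (2).*
- (iv′) *$1/\lambda$ is the only bounded solution of (2).*
- (v) *$1$ is the smallest nonnegative solution of (3).*
- (v′) *$1$ is the only bounded solution of (3).*

**Theorem D** (minimal solution; cf. [KR, Propositions 4.3, 5.2, 5.4]). *The function $U$ is jointly continuous and is $C^\infty$ in $t$. If $b$ and $\sigma$ are continuous, then $U$ solves (3) and is its smallest nonnegative supersolution.*

### Previous proofs and what is new

**Theorem A.** The formula goes back to McKean [McK, §3.7]; see [MU] and [R] for related results. When $b$ is locally bounded, one simply stops at $\tau_J$, as in [BX, §1.1]. For general $b$, [KR] also stops when $\int b^2(X_t)\,dt$ becomes large. This requires a separate uniqueness theorem for equations stopped by a path-dependent rule [KR, Appendix C].

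We show that stopping at $\tau_J$ still suffices, so that theorem is unnecessary. Checking a martingale property under the tilted measure is a standard device (see [R]), and this is the most modest of our simplifications.

**Theorem B.** In [KR] this is proved under the extra assumption that $\sigma^{-4}$ is locally integrable outside a countable closed set. The difficulty is to show that $X$ hits a given point arbitrarily fast with positive probability.

Bruggeman and Ruf [BR] proved this for all regular diffusions. They introduce a minimal travel time function, prove that it is continuous and of finite variation along paths, and then prove that such a function must be constant. They also report Çetin's observation that the result follows from the spectral theory of strings in [KW, Appendix II].

Lemma 1 below replaces these arguments by Markov's inequality and a telescoping sum, and works in the generality of [BR]. It uses the classical embedded random walk.

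**Theorem C.** The proof in [KR] quotes Feller's test, and a boundary value theorem for (2). For (3), it first proves joint continuity of $U$ and then invokes the Schauder existence theory for parabolic equations, which requires Hölder coefficients. The later multidimensional treatments [W] and [BX] also obtain classical solutions under Hölder continuity. For continuous coefficients, [W] obtains viscosity solutions.

Our observation is that Theorem C needs no regularity of $U$. Smoothing the law of $S$ in time already produces a classical solution. Lemma 2, an application of Dynkin's formula, supplies this solution, the solution of (2), and one direction of Feller's test. We prove both directions of that test, without the power series used in [KS, §5.5.C].

**Theorem D.** Regularity for general one-dimensional diffusions is classically obtained from eigenfunction expansions [IM, §4.11], so we claim only the proof. It replaces both spectral and Schauder theory by a first-order differential inequality, in the style of Saint-Venant energy estimates.

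To my knowledge, these shorter routes have not appeared before. No result of [KR] or [BR] is assumed.

## 2. Preliminaries

Besides elementary martingale theory, the classical theorems of Novikov and Girsanov, and Fourier inversion, we use two facts.

* **Engelbert–Schmidt theorem** ([ES]; see also [KS, §5.5]). On any open interval where our standing assumption holds, (1) has a weak solution up to the exit time from that interval. It is unique in law and strong Markov. This is the theorem that defines $P_x$.
* **Itô's formula** holds for $C^1$ functions with locally absolutely continuous derivative, with any Borel version of the second derivative [KS, Problem 3.7.3].

Put $m=2/(\sigma^2p')$, so that $Lu=m^{-1}(u'/p')'$. When $g/\sigma^2$ is locally integrable, define
$$
Kg(x)=\int_c^x\big(p(x)-p(y)\big)\,g(y)\,m(y)\,dy .
$$
Then $Lp=0$ and $LKg=g$ almost everywhere. Also $K1=2w$, and $Kg\ge0$ whenever $g\ge0$. By Itô's formula, the processes
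$$
p(X_t)\qquad\text{and}\qquad Kg(X_t)-\int_0^tg(X_s)\,ds,
$$
stopped at $\tau_J$, are local martingales.

Localization and monotone convergence now give, for $g\ge 0$,
$$
E\int_0^\rho g(X_t)\,dt\le\max_{\bar J}Kg<\infty. \tag{4}
$$
This holds for *any* process that starts in $J$ and solves (1) up to a stopping time $\rho\le\tau_J$, because only Itô's formula was used.

Taking $g=1$ shows that $E_x\tau_J<\infty$. So for $x\in J=(a,z)$ and bounded $g$, optional stopping gives
$$
P_x(X_{\tau_J}=z)=\frac{p(x)-p(a)}{p(z)-p(a)}, \tag{5}
$$
$$
E_x\int_0^{\tau_J}g(X_t)\,dt=E_x\,Kg(X_{\tau_J})-Kg(x). \tag{6}
$$

Let $H_y$ be the hitting time of $y$. By (5), $P_x(H_y<\infty)>0$ for all $x,y\in I$. By the strong Markov property, $P_x(S<\infty)$ is therefore positive for all $x$ or for none.

## 3. Proof of Theorem A

Fix $J\ni x$. Let $\tau$ be the exit time of $X^o$ from $J$, and put $A_t=\int_0^tb^2(X^o_s)\,ds$. Since $b^2/\sigma^2$ is locally integrable, (4) for the driftless equation gives $A_\tau<\infty$ almost surely. So $Z$ is well defined, and $Z_{\cdot\wedge\tau}$ is a positive local martingale.

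Let $\rho_k=\tau\wedge\inf\{t:A_t\ge k\}$. By Novikov's and Girsanov's theorems, $Q_k=Z_{\rho_k}\cdot P^o$ is a probability measure under which $X^o$ solves (1) up to $\rho_k$. By (4), $E^{Q_k}A_{\rho_k}\le C$ with $C$ independent of $k$. Since $A_{\rho_k}=k$ on $\{\rho_k<\tau\}$,
$$
E^oZ_\tau\ \ge\ Q_k(\rho_k=\tau)\ \ge\ 1-C/k .
$$
Thus $E^oZ_\tau=1$, and $Z_{\cdot\wedge\tau}$ is a uniformly integrable martingale.

Under $Z_\tau\cdot P^o$, the process $X^o$ solves (1) until it leaves $J$. Uniqueness in law *with state space $J$* gives
$$
P_x(X\in\Delta,\ \tau_J>T)=E^o[Z_T;\ X^o\in\Delta,\ \tau>T].
$$
The formula follows by monotone convergence as $J\uparrow I$.

The supermartingales $Z_{t\wedge\tau}\mathbf 1_{\{\tau>t\}}$ increase to $Z_t$, so $Z$ is a supermartingale. It is a martingale exactly when its mean $E^oZ_T=P_x(S>T)$ is identically $1$. ∎

## 4. Proof of Theorem B

**Lemma 1.** *For all $x,y\in I$ and $\varepsilon>0$, we have $P_x(H_y\le\varepsilon)>0$.*

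*Proof.* By symmetry, assume $x<y$. For large $n$, choose points
$$
x_{-1}<x_0=x<x_1<\dots<x_n=y
$$
in $I$ whose images under $p$ are equally spaced. For $0\le k<n$, start the process at $x_k$. By (5), it leaves $(x_{k-1},x_{k+1})$ on the right with probability $1/2$. By (6) with $g=1$, the mean exit time is
$$
t_k=w(x_{k+1})-2w(x_k)+w(x_{k-1}).
$$
Markov's inequality gives $P_{x_k}(H_{x_{k+1}}\le4t_k)\ge\frac12-\frac14$. By the strong Markov property,
$$
P_x\Big(H_y\le4\sum_{k=0}^{n-1}t_k\Big)\ge4^{-n}>0 .
$$
The sum telescopes:
$$
\sum_{k=0}^{n-1}t_k=\big[w(y)-w(x_{n-1})\big]-\big[w(x)-w(x_{-1})\big].
$$
It tends to $0$ as $n\to\infty$, because $w$ is continuous. ∎

*Proof of Theorem B.* The Markov property gives
$$
U(t+\varepsilon,x)=E_x[\,U(\varepsilon,X_t);\ S>t\,]. \tag{7}
$$
Choose $t_*>0$ with $U(t_*,c)>0$. For every $z\in I$,
$$
U(t_*,z)\ge P_z(H_c<\infty)\,U(t_*,c)>0 .
$$
By (7), $U(nt_*,\cdot)>0$ for all $n$. Hence $U>0$.

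Now suppose explosion is possible, and fix $\varepsilon>0$. Some $y$ has $U(\varepsilon/2,y)<1$, since otherwise iterating (7) would give $U\equiv1$. By Lemma 1, for every $z\in I$,
$$
P_z(S\le\varepsilon)\ge P_z(H_y\le\varepsilon/2)\,P_y(S\le\varepsilon/2)>0 .
$$
So $U(\varepsilon,\cdot)<1$ everywhere. Since $U(t,x)>0$, (7) gives $U(t+\varepsilon,x)<U(t,x)$. ∎

**Remark.** The proof of Lemma 1 applies to every regular diffusion on an open interval, which is the setting of [BR]. Such a diffusion has a continuous, strictly increasing scale function satisfying (5), and $g(z)=E_z\tau_J$ is finite [RY, §VII.3]. Take $J\supset[x,y]$. For $z\in J'\subset J$, the strong Markov property gives
$$
E_z\tau_{J'}=g(z)-E_z\,g(X_{\tau_{J'}}).
$$
Hence $g\circ p^{-1}$ is concave, and so locally Lipschitz on $p(J)$. We may therefore use $-g$ in place of $2w$. This also shows that $\sum t_k=O(1/n)$, and thus $P_x(H_y\le t)\ge e^{-C/t}$ for small $t$.

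## 5. Proof of Theorem C

The remaining lifetime $S-t$ decreases at unit speed. The next lemma turns this fact into a differential equation. For a bounded Borel function $\eta:[0,\infty)\to\mathbb C$, write
$$
u_\eta(x)=E_x[\eta(S);\ S<\infty].
$$

**Lemma 2.** *Let $\eta$ be $C^1$, with $\eta$ and $\eta'$ bounded. Then, for some constant $\beta$,*
$$
u_\eta=u_\eta(c)+\beta p-Ku_{\eta'} . \tag{8}
$$
*In particular, $u_\eta$ is $C^1$ with locally absolutely continuous derivative, and $Lu_\eta=-u_{\eta'}$ almost everywhere.*

*Proof.* Set $\eta(\infty)=\eta'(\infty)=0$. Let $x\in J$ and $\tau=\tau_J$. Use the Markov property first at $\tau$, and then at each fixed time $t$ on the event $\{t<\tau\}$:
$$
\begin{aligned}
E_xu_\eta(X_\tau)-u_\eta(x)&=E_x[\eta(S-\tau)-\eta(S)]\\
&=-E_x\int_0^\tau\eta'(S-t)\,dt
=-E_x\int_0^\tau u_{\eta'}(X_t)\,dt .
\end{aligned}
$$
Fubini's theorem applies because $E_x\tau<\infty$. By (6), the function $h=u_\eta+Ku_{\eta'}$ satisfies $h(x)=E_xh(X_\tau)$. By (5), $h$ is an affine function of $p$ on every $J$, and hence on $I$. ∎

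We also need the usual comparison argument, as in [KR, Propositions 5.4 and 5.7].

**Lemma 3.** *Every nonnegative supersolution of (2) is at least $(1-E_xe^{-\lambda S})/\lambda$. Every nonnegative supersolution of (3) is at least $U$.*

*Proof.* Let $u$ be the supersolution. In the two cases, consider respectively
$$
e^{-\lambda t}u(X_t)+\frac{1-e^{-\lambda t}}\lambda\quad(t\ge0),
\qquad u(T-t,X_t)\quad(0\le t<T),
$$
stopped at $\tau_J$. By Itô's formula these are nonnegative local supermartingales. Fatou's lemma gives, respectively,
$$
u(x)\ge\frac{1-E_xe^{-\lambda\tau_J}}\lambda,\qquad u(T,x)\ge P_x(\tau_J>T).
$$
Let $J\uparrow I$. ∎

*Proof of Theorem C.* The equivalence of (i) and (iii) is part of Theorem A. Put $v(x)=E_xe^{-\lambda S}$. Lemma 2 gives
$$
v=v(c)+\beta p+\lambda Kv,\qquad 0\le v\le1. \tag{9}
$$

**(ii) ⇒ (i).** If (i) fails, then $v(c)>0$. On one of the two sides of $c$ we have $\beta p\ge0$. On that side, (9) gives first $v\ge v(c)$, and then
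$$
1\ge v\ge\lambda Kv\ge2\lambda v(c)\,w .
$$
So $w$ is bounded on that side, and (ii) fails.

**(i) ⇒ (ii).** Suppose $w(r-)<\infty$; the other endpoint is symmetric. Fix $x>c$. For $y>x$ we have $2w(y)\ge(p(y)-p(x))\int_c^xm$, so $p(r-)<\infty$. With $J=(c,y)$, (4) and (5) give
$$
E_x\tau_J\le2w(r-),\qquad P_x(X_{\tau_J}=y)\ge\delta:=p(x)/p(r-)>0 .
$$
By Markov's inequality, $P_x(H_y\le T)\ge\delta/2$ for $T=4w(r-)/\delta$. Letting $y\uparrow r$ gives $P_x(S\le T)\ge\delta/2$, so (i) fails.

From now on, $b$ and $\sigma$ are continuous. Then $p$ is $C^2$, and $K$ maps continuous functions to $C^2$ functions.

**(i) ⇒ (iv) and (v).** The stated constants are solutions, and Lemma 3 with $S=\infty$ shows that they are minimal.

**(iv) ⇒ (iv′) and (v) ⇒ (v′).** Let $u_0$ be the constant solution and let $u$ be a bounded solution. For small $\varepsilon>0$, both $u_0\pm\varepsilon(u-u_0)$ are nonnegative solutions. Both are therefore at least $u_0$, so $u=u_0$.

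**(iv′) ⇒ (i).** By (9), $v$ is $C^2$ and $Lv=\lambda v$. So $(1-v)/\lambda$ is a bounded solution of (2). Uniqueness forces $v=0$, which is (i).

**(v′) ⇒ (i).** Let $\chi(t)=e^{-1/t}$ for $t>0$, and $\chi(t)=0$ for $t\le0$. This function is smooth and bounded, with bounded derivatives. Put
$$
V(t,x)=E_x[\chi(t-S);\ S<\infty].
$$
Both $V$ and $\partial_tV$ are Lipschitz in $t$, uniformly in $x$. Both are continuous in $x$, by Lemma 2 applied to $\chi(t-\cdot)$ and $\chi'(t-\cdot)$. So both are jointly continuous. Equation (8) reads
$$
V(t,\cdot)=V(t,c)+\beta(t)\,p+K\big[\partial_tV(t,\cdot)\big].
$$
Evaluating at one point $x\ne c$ shows that $\beta$ is continuous. Differentiating twice in $x$ then shows that $V\in C^{1,2}$ and $LV=\partial_tV$.

Since $V(0,\cdot)=0$, the function $1-V$ is a bounded solution of (3). Uniqueness forces $V=0$. As $V(t,x)\to P_x(S<\infty)$ when $t\to\infty$, (i) follows. ∎

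## 6. Proof of Theorem D

This section is not needed for Theorems A–C. Put
$$
\psi_\theta(x)=E_x[e^{-i\theta S};\ S<\infty],\qquad \phi_\theta=\psi_\theta'/p' .
$$
Then $|\psi_\theta|\le1$, and Lemma 2 gives
$$
\psi_\theta'=p'\phi_\theta,\qquad \phi_\theta'=i\theta\,m\,\psi_\theta\quad\text{a.e.} \tag{10}
$$

**Lemma 4.** *For each $[a,z]\subset I$ with $a<z$, there are $C,\delta>0$ such that, for all real $\theta$,*
$$
\max_{[a,z]}\big(|\psi_\theta|+|\phi_\theta|\big)\le C(1+|\theta|)\,e^{-\delta\sqrt{|\theta|}} .
$$

*Proof.* We drop the subscript $\theta$, and let $C$ denote constants independent of $\theta$. Choose $a_0<a$ and $z_0>z$ in $I$. By (10), $|\int_{a_0}^{z_0}p'\phi|\le2$, and the total variation of $\phi$ on $[a_0,z_0]$ is at most $C|\theta|$. Hence
$$
|\phi|\le C(1+|\theta|)\quad\text{on }[a_0,z_0].
$$
This settles the case $|\theta|\le1$. By conjugation we may now assume $\theta\ge1$.

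Let $G=\operatorname{Re}(\bar\psi\phi)+\operatorname{Im}(\bar\psi\phi)$. Then $|G|\le\sqrt2\,|\psi\phi|\le C\theta$ on $[a_0,z_0]$. By (10) and the identity $p'm=2/\sigma^2$,
$$
G'=p'|\phi|^2+\theta m|\psi|^2\ \ge\ 2\sqrt{\theta p'm}\,|\psi\phi|\ \ge\ \frac{2\sqrt\theta}{|\sigma|}\,|G| .
$$
Write $\kappa=2\sqrt\theta/|\sigma|$, which is locally integrable. Integrating $G'\ge\kappa G$ on $[z,z_0]$ and $G'\ge-\kappa G$ on $[a_0,a]$ gives
$$
G(z)\le G(z_0)\,e^{-\int_z^{z_0}\kappa},\qquad
G(a)\ge G(a_0)\,e^{-\int_{a_0}^{a}\kappa}.
$$
Therefore, with $\delta=\min\big(\int_{a_0}^a|\sigma|^{-1},\int_z^{z_0}|\sigma|^{-1}\big)>0$,
$$
\mathcal E:=\int_a^z\big(p'|\phi|^2+\theta m|\psi|^2\big)=G(z)-G(a)\le C\theta\,e^{-2\delta\sqrt\theta}.
$$

The minima of $|\psi|$ and $|\phi|$ on $[a,z]$ are at most $C\sqrt{\mathcal E}$. By (10) and Cauchy–Schwarz, the total variations of $\psi$ and $\phi$ on $[a,z]$ are at most $C\sqrt{\theta\mathcal E}$. Adding these bounds proves the lemma. ∎

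*Proof of Theorem D.* By Lemma 4 and Fourier inversion, the law of $S$ restricted to $\mathbb R$ has the density
$$
q(t,x)=\frac1{2\pi}\int_{\mathbb R}e^{i\theta t}\,\psi_\theta(x)\,d\theta .
$$
By dominated convergence, $q$ and all its $t$-derivatives are jointly continuous. Since $q$ vanishes for $t<0$, we have $q(0,x)=0$. Integrating in time gives
$$
U(t,x)=1-\frac1{2\pi}\int_{\mathbb R}\frac{e^{i\theta t}-1}{i\theta}\,\psi_\theta(x)\,d\theta .
$$
This proves the first assertion.

Suppose $b$ and $\sigma$ are continuous. By (10) and Lemma 4, the functions $\psi_\theta'$ and $\psi_\theta''=p''\phi_\theta+i\theta p'm\psi_\theta$ are continuous in $x$. They decay faster than any power of $|\theta|$, locally uniformly in $x$. So $U\in C^{1,2}$, and we may differentiate under the integral. Since $L\psi_\theta=i\theta\psi_\theta$,
$$
LU(t,x)=-q(t,x)+q(0,x)=\partial_tU(t,x).
$$
Also $U(0,\cdot)=1$, so $U$ solves (3). Minimality is Lemma 3. ∎
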